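\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cF{\mathcal F}
\newcommand\cpoo{\cP_\infty}
\newcommand\oi{[0,1]}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\dd{\,\mathrm d}
\newcommand\ett[1]{\boldsymbol1[#1]}
\newcommand\norm[1]{\|#1\|}

\begin{document}
\title{Poset limits by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Janson's theorem that limits of
finite posets are represented by kernels. We sort each poset by a variant
of Quicksort and take a weak limit of the resulting matrices. The proof uses
no exchangeability theory, regularity lemma, cut norm or martingales. The
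kernel that it produces lives on the unit interval with its usual order, so
the strengthening due to Hladk\'y, M\'ath\'e, Patel and Pikhurko is obtained
at the same time.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sintro}

Lov\'asz and Szegedy \cite{LSz} showed that limits of dense graphs are
described by functions of two variables. Limits of posets were first studied
by Brightwell and Georgiou \cite{BG}, and the corresponding representation
theorem was proved by Janson \cite{J}, who derived it from the Aldous--Hoover
theory of exchangeable arrays \cite{K}. Hladk\'y, M\'ath\'e, Patel and
Pikhurko \cite{HMPP} then showed that the underlying space may be taken to be
$\oi$ with its usual order, which answered \cite[Problem 1.10]{J}. One of
their two proofs starts from Janson's theorem, and the other rests on a
Szemer\'edi-type regularity lemma for posets. (See also \cite{AC,CR} for
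limits of general relational structures.) The purpose of this paper is to
prove both results by one elementary argument.

We begin with the definitions from \cite{J}. Posets are non-empty, orders are
strict, and $\cP$ is the countable set of finite posets up to isomorphism.
For $Q,P\in\cP$, let $t(Q,P)$ be the probability that a uniformly random map
$\varphi:Q\to P$ is a \emph{homomorphism}, meaning that $i<_Qj$ implies
$\varphi(i)<_P\varphi(j)$. Suppose that $|P_n|\to\infty$ and that $t(Q,P_n)$
has a limit for each $Q\in\cP$. The family $\Pi$ of these limits is called a
(proper) \emph{poset limit}; we denote its members by $t(Q,\Pi)$ and write
$P_n\to\Pi$. The set of all such $\Pi$ is $\cpoo$.

\begin{definition}\label{Dkernel}
Let $(\cS,\cF,\mu)$ be a probability space and let $\prec$ be a partial order
on $\cS$ whose graph belongs to $\cF\times\cF$. We call
$(\cS,\cF,\mu,\prec)$ an \emph{ordered probability space}. A measurable
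$W:\cS^2\to\oi$ is a \emph{kernel} if, for \emph{all} $x,y,z\in\cS$,
\begin{align}
W(x,y)>0&\implies x\prec y,\label{w1}\\
W(x,y)>0\text{ and }W(y,z)>0&\implies W(x,z)=1.\label{w2}
\end{align}
\end{definition}

To sample from a kernel, let $X_i$ have distribution $\mu$ and let $\xi_{ij}$
be uniform on $(0,1)$, for $i,j\ge1$, all independent. Declare $i$ to be below
$j$ when $\xi_{ij}<W(X_i,X_j)$. This relation is irreflexive by \eqref{w1} and
transitive by \eqref{w2}. Its restriction to $[n]:=\{1,\dots,n\}$ is the random
poset $P(n,W)$.

The following is \cite[Theorem 1.7]{J}, with the last sentence added by
\cite{HMPP}.

\begin{theorem}\label{T1}
For each kernel $W$ on an ordered probability space $(\cS,\cF,\mu,\prec)$
there is a poset limit $\Pi_W\in\cpoo$ such that
\begin{enumerate}
\item[(i)] $P(n,W)\to\Pi_W$ almost surely as $n\to\infty$;
\item[(ii)] for every $Q\in\cP$,
\begin{equation}\label{t1}
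t(Q,\Pi_W)=\int_{\cS^{|Q|}}\prod_{i<_Qj}W(x_i,x_j)
\dd\mu(x_1)\dotsm\dd\mu(x_{|Q|}).
\end{equation}
\end{enumerate}
Conversely, each $\Pi\in\cpoo$ equals $\Pi_W$ for some kernel $W$.
This kernel can be chosen on $\oi$ with the Borel $\sigma$-field, Lebesgue
measure and the usual order.
\end{theorem}

The substance of the theorem is the converse, and there is an obvious way to
attempt it. List the elements of a finite poset $P$ as a \emph{linear
extension}, so that $u$ comes before $v$ whenever $u<_Pv$. Cut $\oi$ into
$|P|$ equal intervals, and let $v(x)$ be the $r$th element of the list when
$x$ lies in the $r$th interval. The \emph{matrix} of the list is the function
\begin{equation}\label{matrix}
A_P(x,y):=\ett{v(x)<_Pv(y)},\qquad x,y\in\oi,
\end{equation}
which vanishes for $x\ge y$. Given $P_n\to\Pi$, one would like to take for $W$
a weak limit of the matrices $A_{P_n}$. With arbitrary linear extensions this
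fails.

\begin{example}\label{Echains}
Let $P_n$ consist of two mutually incomparable chains with $n$ elements each,
and list the elements of the two chains alternately. The weak limit is
$\frac12\ett{x<y}$, which violates \eqref{w2}. If $Q$ is a chain with three
elements, then $t(Q,P_n)\to1/24$, whereas the integral in \eqref{t1} is
$1/48$.
\end{example}

We show that the attempt succeeds when the lists are suitably sorted.
A finite digraph $F$ is \emph{simple} if it has no loops and at most one edge
between any two vertices, counting both directions. For such $F$ and any
measurable $U:\cS^2\to\oi$, put
\begin{equation}\label{tF}
t(F,U):=\int_{\cS^{|F|}}\prod_{ij\in E(F)}U(x_i,x_j)
\dd\mu(x_1)\dotsm\dd\mu(x_{|F|}).
\end{equation}
We also put $t(F,P):=t(F,A_P)$, which does not depend on the list. A poset
$Q$ is a simple digraph, with an edge $ij$ when $i<_Qj$, and the two
definitions of $t(Q,P)$ agree.

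\begin{theorem}\label{Tsort}
One can choose a linear extension of every finite poset so that the following
holds. If $|P_n|\to\infty$ and $A_{P_n}$ converges weakly in $L^2(\oi^2)$ to
$W:\oi^2\to\oi$, then $t(F,P_n)\to t(F,W)$ for every simple digraph $F$.
\end{theorem}

Several ideas in the proof come from earlier work. Nested partitions arranged
as intervals are used in \cite{LSz}, greedy refinement in \cite{FK}, and
partitions compatible with the order in \cite{HMPP}. Ishigami \cite{I}
partitions a graph by adjacency to a few random vertices, and uses the fact
that the other vertices of a subgraph being counted can play the same role;
see also Tao \cite{Tao}. Dole\v zal and Hladk\'y \cite{DH} obtain graph limits
as weak limits of reordered matrices, by minimizing an entropy over all such
limits. The contribution of the present paper is the sorting rule and the
estimate in Lemma~\ref{Lsort}, which make \emph{every} weak limit a correct
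one.

Section~\ref{Sprel} lists the standard facts that we use.
Theorem~\ref{Tsort} is proved in Section~\ref{Ssort} and Theorem~\ref{T1} in
Section~\ref{Skernels}. Section~\ref{Sfurther} compares the argument with the
earlier ones.

\section{Preliminaries}\label{Sprel}

We use three textbook facts from real analysis. First, a bounded sequence in
$L^2(\oi^2)$ has a weakly convergent subsequence. Secondly, the continuous
functions are dense in $L^1(\oi^2)$. The third is Lebesgue's density theorem:
if $B\subseteq\oi^2$ is a Borel set and $I_r(x):=\oi\cap(x-1/r,x+1/r)$, then
for a.e.\ $(x,y)$ the proportion of $I_r(x)\times I_r(y)$ covered by $B$ tends
to $\ett{(x,y)\in B}$ as $r\to\infty$.

Finite sets carry the uniform probability measure, $\norm{\cdot}$ is the $L^1$
norm, and $e(F)$ is the number of edges of $F$. Let $F$ be a simple digraph
and let $U,V:\cS^2\to\oi$ be measurable. Changing $U$ to $V$ in \eqref{tF} one
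edge at a time gives
\begin{equation}\label{tele}
t(F,U)-t(F,V)=\sum_{ij\in E(F)}\int_{\cS^{|F|}}
(U-V)(x_i,x_j)\,H_{ij}\dd\mu^{|F|},
\end{equation}
where $H_{ij}$ is a product with one factor, either $U(x_a,x_b)$ or
$V(x_a,x_b)$, for each edge $ab\ne ij$. Since $0\le H_{ij}\le1$,
\begin{equation}\label{lip}
|t(F,U)-t(F,V)|\le e(F)\norm{U-V}.
\end{equation}

\section{Sorting}\label{Ssort}

Fix a finite poset $P$, and let $A(u,v):=\ett{u<_Pv}$. An \emph{arrangement}
$L$ is a linear extension of $P$, cut into \emph{blocks} of consecutive
elements. Empty blocks are always discarded. Let $A^L:P^2\to\oi$ be obtained
by replacing $A$ by its average on each product of two blocks.

To \emph{pivot} at an element $p\in P$, replace every block by three: first its
elements below $p$, then those neither below nor above $p$, and last those
above $p$. Within each new block the elements keep their previous order. The
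list is still a linear extension. Indeed, if $u<_Pv$ lie in the same old
block, then $v<_Pp$ implies $u<_Pp$, and $p<_Pu$ implies $p<_Pv$, so $v$ does
not overtake $u$. After the pivot, $A(\cdot,p)$ and $A(p,\cdot)$ are constant
on each block.

For $\mathbf p=(p_1,\dots,p_k)\in P^k$, let $L\mathbf p$ be the arrangement
obtained from $L$ by pivoting at $p_1,\dots,p_k$ in turn and then cutting every
block in half (a block of size $b$ is cut after its first $\lceil b/2\rceil$
elements). Let $L_0$ be any linear extension, regarded as a single block, and
define, for $k\ge0$,
\begin{equation}\label{rule}
L_{k+1}:=L_k\mathbf p,\qquad\text{where $\mathbf p\in P^k$ maximizes }
\norm{A^{L_k\mathbf p}-A^{L_k}}.
\end{equation}
(For $k=0$ there are no pivots, and we only cut.) Write $D_k:=A^{L_k}$.

\begin{lemma}\label{Lsort}
If $F$ is a simple digraph and $k\ge|F|$, then
\begin{equation*}
|t(F,P)-t(F,D_k)|\le e(F)\norm{D_{k+1}-D_k}.
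\end{equation*}
\end{lemma}

\begin{proof}
Apply \eqref{tele} with $\cS=P$, $U=A$ and $V=D_k$, and consider the term of an
edge $ij$. Fix the elements $x_a$ with $a\ne i,j$, choose $\mathbf p\in P^k$
containing all of them, and let $L:=L_k\mathbf p$.

Since $F$ is simple, each factor of $H_{ij}$ has a fixed element as at least
one of its two arguments. We have pivoted at the fixed elements, and the
blocks of $L$ refine those of $L_k$. Hence $H_{ij}$, as a function of
$(x_i,x_j)$, is constant on each product of two blocks of $L$. The average of
$(A-D_k)H_{ij}$ over $(x_i,x_j)\in P^2$ is therefore unchanged if $A$ is
replaced by $A^L$ in the first factor, so its absolute value is at most
\[
\norm{A^L-D_k}\le\norm{D_{k+1}-D_k},
\]
by \eqref{rule}. Now average over the fixed elements and sum over the edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsort}]
The arrangement $L_k$ has at most $\prod_{j=0}^{k-1}(2\cdot3^j)\le3^{k^2}$
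blocks, each of size at most $\lceil2^{-k}|P|\rceil$. Thus the blocks are
eventually singletons, and from then on the list does not change. This final
list is the linear extension that we choose.

Elements move only within their blocks, so every block of every $L_k$ is
consecutive in the final list. Under the map $x\mapsto v(x)$ in
\eqref{matrix}, the blocks of $L_k$ thus correspond to subintervals of $\oi$ of
length at most $2^{-k}+1/|P|$. We use this measure preserving map to regard
$D_k$ as a function on $\oi^2$. It is then the average of $A_P$ on each product
of two of these intervals.

Now let $A_{P_n}\to W$ weakly, and let $D_{n,k}$ be the function $D_k$ for
$P_n$. Define
\[
\delta_n:=\sup_R\Bigl|\int_R(A_{P_n}-W)\Bigr|,
\qquad
\omega(h):=\sup_{\mathcal J}\norm{W^{\mathcal J}-W}.
\]
Here $R$ ranges over products of two intervals, $\mathcal J$ ranges over finite
partitions of $\oi$ into intervals of length at most $h$, and $W^{\mathcal J}$
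is $W$ averaged on each product of two intervals of $\mathcal J$. The functions
$(s,t)\mapsto\int_0^s\int_0^t(A_{P_n}-W)$ tend to $0$ pointwise and are
$1$-Lipschitz in each variable, so they tend to $0$ uniformly; hence
$\delta_n\to0$. Further, $\omega(h)\to0$ as $h\to0$. This is clear for
continuous $W$, and it follows in general by approximation, because averaging
is a contraction in $L^1$.

Take for $\mathcal J$ the partition given by the arrangement $L_k$ of $P_n$.
It defines at most $9^{k^2}$ rectangles, each of which contributes at most
$\delta_n$ to $\norm{D_{n,k}-W^{\mathcal J}}$. Consequently,
\begin{equation}\label{close}
\norm{D_{n,k}-W}\le9^{k^2}\delta_n+\omega\bigl(2^{-k}+1/|P_n|\bigr).
\end{equation}
For fixed $k\ge|F|$, Lemma~\ref{Lsort} and \eqref{lip} give
\[
|t(F,P_n)-t(F,W)|\le e(F)\bigl(\norm{D_{n,k+1}-W}+2\norm{D_{n,k}-W}\bigr).
\]
By \eqref{close}, the upper limit of the right-hand side as $n\to\infty$ is at
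most $3e(F)\,\omega(2^{1-k})$. Let $k\to\infty$.
\end{proof}

\section{Kernels}\label{Skernels}

A weak limit is defined only almost everywhere, while Definition~\ref{Dkernel}
allows no exceptional points. The next lemma, which is essentially
\cite[Lemma 3.1]{HMPP}, removes them. The proof is a condensed form of the
density argument used there and in \cite[Section 5]{J}.

\begin{lemma}\label{Lnull}
Let $W:\oi^2\to\oi$ be a Borel function that vanishes a.e.\ on $\{x\ge y\}$ and
satisfies
\begin{equation}\label{www}
W(x,y)W(y,z)\bigl(1-W(x,z)\bigr)=0\qquad\text{for a.e.\ }(x,y,z).
\end{equation}
Then $W$ is a.e.\ equal to a Borel kernel on $\oi$ with the usual order.
\end{lemma}

\begin{proof}
Let $a(x,y)$ and $b(x,y)$ be the upper limits, as the integer $r\to\infty$, of
the proportions of $I_r(x)\times I_r(y)$ on which $W=0$ and $W<1$,
respectively. These are Borel functions with $0\le a\le b$, so we may define a
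Borel function by
\[
K(x,y):=\begin{cases}
0,&a(x,y)>0,\\
1,&b(x,y)=0,\\
W(x,y),&\text{otherwise}.
\end{cases}
\]
By the density theorem, $a=\ett{W=0}$ and $b=\ett{W<1}$ a.e., and thus $K=W$
a.e. If $x\ge y$, then $a(x,y)\ge1/2$ and $K(x,y)=0$, which is \eqref{w1}.
Next, \eqref{www} says that
\[
\ett{W(x,z)<1}\le\ett{W(x,y)=0}+\ett{W(y,z)=0}\qquad\text{a.e.}
\]
Averaging this over $I_r(x)\times I_r(y)\times I_r(z)$ and letting
$r\to\infty$, we obtain
\[
b(x,z)\le a(x,y)+a(y,z)\qquad\text{for all }x,y,z.
\]
If $K(x,y)>0$ and $K(y,z)>0$, then the right-hand side is $0$, so $K(x,z)=1$.
This is \eqref{w2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The direct part is a standard moment calculation. Let $W$ be a kernel on any
ordered probability space, and let $Q\in\cP$ have $q$ elements. For an
injection $\varphi:Q\to[n]$, let $Y_\varphi$ be the indicator that $\varphi$ is
a homomorphism into $P(n,W)$. Conditioning on $(X_i)$ shows that
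$\E Y_\varphi=t(Q,W)$. Let $Z_n:=\sum_\varphi\bigl(Y_\varphi-t(Q,W)\bigr)$, and
expand $\E Z_n^4$ as a sum over quadruples of injections. By independence, a
term vanishes unless each of the four ranges meets another one, and in that
case their union has at most $4q-2$ elements. Thus $\E Z_n^4=O(n^{4q-2})$, so
$\E\sum_n(Z_n/n^q)^4<\infty$ and $Z_n/n^q\to0$ a.s. Only $O(n^{q-1})$ maps
$Q\to[n]$ are not injective, and therefore
\[
t\bigl(Q,P(n,W)\bigr)=t(Q,W)+Z_n/n^q+O(1/n)\to t(Q,W)\qquad\text{a.s.}
\]
Since $\cP$ is countable, this holds a.s.\ for all $Q$ at once. Hence the
numbers $t(Q,W)$ form a poset limit $\Pi_W$, and (i) and (ii) hold.

For the converse, let $\Pi\in\cpoo$ and choose finite posets $P_n\to\Pi$. List
them as in Theorem~\ref{Tsort}, and pass to a subsequence along which $A_{P_n}$
has a weak limit $W$. Testing against indicator functions shows that
$0\le W\le1$ a.e.\ and that $W=0$ a.e.\ on $\{x\ge y\}$. We choose a Borel
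version with values in $\oi$. By Theorem~\ref{Tsort}, $t(Q,W)=t(Q,\Pi)$ for
every $Q\in\cP$.

Let $F_1$ and $F_2$ be the digraphs on $\{1,2,3\}$ with edge sets $\{12,23\}$
and $\{12,23,13\}$. Transitivity gives $t(F_1,P_n)=t(F_2,P_n)$, so
Theorem~\ref{Tsort} also yields
\[
\int_{\oi^3}W(x,y)W(y,z)\bigl(1-W(x,z)\bigr)\dd x\dd y\dd z
=t(F_1,W)-t(F_2,W)=0.
\]
The integrand is non-negative, so \eqref{www} holds. Lemma~\ref{Lnull} now
gives a kernel $K$ on $\oi$ with the usual order such that $K=W$ a.e., and
$\Pi_K=\Pi$ by \eqref{t1}.
\end{proof}

\section{Further comments}\label{Sfurther}

The simplification lies in the construction of the limit function; the
correction on a null set is needed in \cite{J} and \cite{HMPP} too. In
\cite{J}, the function comes from the Aldous--Hoover theorem, together with the
correspondence between poset limits and extreme exchangeable distributions. In
the combinatorial proof in \cite{HMPP}, it is a limit of regular partitions.
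One could also adapt \cite{LSz} directly. That route requires the weak
regularity lemma, a counting lemma for the cut norm, a diagonal selection of
step functions and martingale convergence, and without further work it gives
no control of the order.

In Section~\ref{Ssort}, Lemma~\ref{Lsort} and a single weakly convergent
subsequence do all of this. In particular, there is no energy increment
argument. We never have to find a stage at which $\norm{D_{k+1}-D_k}$ is small,
since both functions are close to the weak limit by \eqref{close}.

The normalizations in \cite[Theorem 1.9]{J} follow at once from the last
sentence of Theorem~\ref{T1}. Our kernel $K$ is already defined on $\oi$ with
Lebesgue measure. It becomes strict, meaning that \eqref{w1} is an equivalence,
if we order $\oi$ by $x\prec y\iff K(x,y)>0$. Finally,
$((x_1,x_2),(y_1,y_2))\mapsto K(x_1,y_1)$ is a kernel on $\oi^2$, ordered by
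the first coordinate, and it represents the same limit.

\end{document}
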